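\documentclass[leqno,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{\it Example}
\newtheorem{rem}[thm]{\it Remark}
\numberwithin{equation}{section}

\newcommand{\ap}{\mathrm{Ap}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\m}{\mathbf m}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{H^0_{\mathcal M}}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\pf}{\noindent {\bf Proof}. }
\newcommand{\fine}{\hfill $\Box$\medskip}

\title{On the local cohomology of the associated graded ring of a semigroup ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
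\maketitle

\begin{abstract}
\noindent Let $G(\m)$ be the associated graded ring of a numerical
semigroup ring $(R,\m)$ and let $\lambda$ be the length of its local
cohomology module $\HH$. We determine $\HH$ for every $3$-generated
semigroup, and we deduce that, if $G(\m)$ is $k$-Buchsbaum, then
$\lambda\le\lfloor\frac{k+2}3\rfloor\lfloor\frac{k+3}3\rfloor\lfloor\frac{k+4}3\rfloor$.
This bound is attained for every $k$. We also find the optimal bound
for $3$-generated symmetric semigroups. On the other hand, for every
$n\ge4$, $\lambda$ is unbounded on the $n$-generated semigroups with
$G(\m)$ Buchsbaum. Finally, we give a negative answer to a question of
D'Anna, Micale and Sammartano on the reduction number.
\end{abstract}

\section{Introduction}

Let $(R,\m)$ be the ring of a numerical semigroup $S$, let
$G(\m)=\oplus_{i\ge0}\m^i/\m^{i+1}$ and let $\M$ be the homogeneous
maximal ideal of $G(\m)$. There are two natural measures of how far
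$G(\m)$ is from being Cohen-Macaulay: the length $\lambda$ of
$\HH=\HH(G(\m))$, and the least $k$ such that $G(\m)$ is
{\em $k$-Buchsbaum}, that is, such that $\M^k\HH=0$. The second number
is at most the first. This paper is about inequalities in the opposite
direction.

For $3$-generated semigroups, Sapko conjectured in \cite{S} that $G(\m)$
is Buchsbaum (that is, $1$-Buchsbaum) if and only if $\lambda\le1$. This
was proved by D'Anna, Micale and Sammartano
\cite[Theorem 4.1 and Proposition 4.3]{DMS} and by Shen \cite{SH}. Shen
also showed that $\HH$ is cyclic, that $G(\m)$ is $2$-Buchsbaum if and
only if $\lambda\le2$, and that $2$-Buchsbaum implies Cohen-Macaulay when
$S$ is symmetric. Cortadellas Ben\'{\i}tez, Jafari and Zarzuela \cite{CJZ}
gave new proofs of the two characterizations; they showed that these do
not extend to larger $k$, and discussed what might replace them. As far as
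we know, the optimal bound was not known for general $k$.

We find it for every $k$, and we show that three is the largest number of
generators for which a bound exists.

In Section 2 we fix the notation.

In Section 3 we prove that, for every $n\ge4$, there are $n$-generated
semigroups with $G(\m)$ Buchsbaum and $\lambda$ arbitrarily large (cf.
Theorem \ref{unbounded}). The same happens for reduced, non-monomial curve
singularities of embedding dimension three (cf. Proposition \ref{curves}).

In Section 4 we give a monomial basis of $\HH$ for every $3$-generated
semigroup, with no Buchsbaum hypothesis (cf. Theorem \ref{structure}).
From it we obtain our main result: if $G(\m)$ is $k$-Buchsbaum, then
$$
\lambda\le\fl{\frac{k+2}3}\fl{\frac{k+3}3}\fl{\frac{k+4}3}.
$$
Equality occurs for every $k$, and we describe when (cf. Theorem
\ref{main}). For $k=1,2,3,\dots$ the bound is $1,2,4,8,12,18,27,\dots$

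Finally, in Section 5 we turn to symmetric semigroups. With three
generators the optimal bound becomes
$\lfloor\frac{k+1}4\rfloor\lfloor\frac{k+3}4\rfloor\lfloor\frac{k+4}2\rfloor$,
that is $0,0,3,4,8,10,20,\dots$ (cf. Theorem \ref{sym}). We also answer
\cite[Question 5.7]{DMS} in the negative (cf. Proposition \ref{question}).

Our tool in Section 4 is a Euclidean algorithm on the bases of the lattice
of relations of $S$. Algorithms of this kind go back to R\o dseth
\cite{Ro}, and they appear in the work of Peeva and Sturmfels \cite{PS} on
lattice ideals of codimension two. The local cohomology of monomial curves
in $\mathbb P^3$ is studied in \cite{BCFH}, and the lattice of relations is
used in \cite{LTV} to study the equations and the Betti numbers of $G(\m)$.
Our proofs do not depend on these papers.

\section{Preliminaries}

For the basic facts on numerical semigroups we refer to \cite{RG}. Let
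$S$ be minimally generated by $g_1<\dots<g_n$, with
$\gcd(g_1,\dots,g_n)=1$, let $M=S\setminus\{0\}$ and let $R=\K[[t^S]]$,
where $\K$ is a field. We write $G(S)$ for $G(\m)$ when several semigroups
are involved. For a set of integers $E$, $hE$ is the sum of $h$ copies of
$E$, while $d\cdot E=\{d\eta\mid \eta\in E\}$. Intervals are intervals of
integers.

The {\em order} $\ord(s)$ of $s\in S$ is the largest $h$ such that
$s\in hM$ (with $0M=S$). A representation $s=\sum\xi_ig_i$, with
$\xi\in\N^n$, is {\em maximal} if its {\em length} $|\xi|=\sum\xi_i$ is
equal to $\ord(s)$; in this case we also say that $\xi$ is maximal. The
initial forms $\overline{t^s}$, $s\in S$, are a $\K$-basis of $G(\m)$. The
monomial $\prod(\overline{t^{g_i}})^{\xi_i}$ is equal to $\overline{t^s}$
if $\xi$ is maximal, and it is zero otherwise.

Since $\overline{t^{g_1}}$ is a parameter of $G(\m)$, the ideal $\HH$
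consists of the elements killed by a power of $\overline{t^{g_1}}$. In
particular it is spanned by monomials. The ring $G(\m)$ is Cohen-Macaulay
(briefly, C-M) if and only if $\HH=0$.

If $E\subseteq\N$ is a relative ideal of $S$ and $I=(t^\eta\mid\eta\in E)$,
we denote by $G(E)$ the $G(S)$-module $\oplus_h\m^hI/\m^{h+1}I$. It has a
basis indexed by $E$, in which $\eta$ has degree
$\ord_E(\eta)=\max\{h\mid \eta\in hM+E\}$.

The {\em Apery set} $\ap(S)=\{\omega_0,\dots,\omega_{g_1-1}\}$ consists of
the least elements of $S$ in the classes modulo $g_1$. We write
$s\le_Ss'$ if $s'-s\in S$. The semigroup is {\em symmetric} if, for some
integer $g$, exactly one of $s$ and $g-s$ is in $S$ for every
$s\in\mathbb Z$. This holds if and only if $\ap(S)$ has only one maximal
element for $\le_S$. As in \cite{BF}, $b_i=\ord(\omega_i)$ and $a_i$ is the
largest integer with
$\omega_i-a_ig_1\in\langle g_1,g_2-g_1,\dots,g_n-g_1\rangle$. By
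\cite[Remark 2.4]{DMS},
\begin{equation}\label{ab}
a_i>b_i\ \Longleftrightarrow\ \overline{t^{\omega_i}}\in\HH .
\end{equation}
Lastly, for $J=(t^{g_1})$, the {\em index of nilpotency} is
$s_J(\m)=\max_i b_i$, and the {\em reduction number} $r$ is the least
integer with $(r+1)M=g_1+rM$.

\section{Buchsbaumness in arbitrary embedding dimension}

The aim of this section is to show that, outside the $3$-generated
monomial case, the Buchsbaum property does not bound $\lambda$. We begin
with four generators.

\begin{prop}\label{four}
Let $c\ge1$, $e=3c^2+7c+3$ and
$$
T=\langle e,\ (3c+3)e+1,\ (4c+3)e-c,\ (9c+6)e-3c-1\rangle .
$$
Then $T$ has four minimal generators, $G(T)$ is Buchsbaum and
$\lambda=c+1$.
\end{prop}

\pf Let $x,y,z,w$ be the powers of $t$ given by the four generators. Then
$$
yw=z^3,\qquad y^cz=x^e,\qquad xw^{c+1}=y^{3c+2}.
$$
For $0\le i\le c$ let $m_i$ be the monomial $z^{3i}w^{c+1-i}$, which is
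equal to $y^iw^{c+1}$ in $R$. For $0\le i\le c$ we obtain the equalities
$$
\begin{array}{ll}
yw=z^3, & y^iz^{3(c-i)+1}=x^ew^{c-i},\\
y^{4c+3}=x^{e+1}z^2w^c,\qquad & w^{c+2}=x^{3e-1}y,\\
xm_i=y^{3c+2+i}, & zm_i=x^{e-1}y^{2c+2+i}.
\end{array}
$$
In each of them the right side has larger degree than the left side. Let
$I$ be the ideal generated by the left sides in the polynomial ring in
$x,y,z,w$. No monomial of $I$ is a maximal representation.

The product of $m_i$ by any variable is in $I$. Indeed $yw$ divides $ym_i$,
$wm_0=w^{c+2}$, and $zm_{i-1}$ divides $wm_i$ for $i\ge1$. Therefore a
monomial outside $I$ is either some $m_i$, or it is $x^hu$, with $h\ge0$
and $u$ in the set $U$ consisting of
$$
\begin{array}{ll}
y^j, & 0\le j\le 4c+2;\\
y^jz^l, & 0\le j\le c-1,\quad 1\le l\le3(c-j);\\
z^lw^j, & 0\le l\le 3c-1,\quad 1\le j\le c-\lfloor l/3\rfloor .
\end{array}
$$
We have $|U|=4c+3+3c(c+1)=e$. Each class modulo $e$ contains infinitely
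many elements of $T$, and each of these is represented by a monomial
outside $I$. So the values of the elements of $U$ are pairwise incongruent
modulo $e$. Since $m_i=y^{3c+2+i}/x$ and $y^{3c+2+i}\in U$, the monomials
$m_i$ and $x^hu$ have pairwise distinct values. Hence all of them are
maximal representations, and they form a basis of $G(T)$.

In particular the four generators have order $1$. Moreover $\HH$ has basis
$m_0,\dots,m_c$, and it is killed by $\M$. \fine

To add generators we use the following construction. For $d=2$ it is the
numerical duplication of \cite{DS}, whose associated graded ring is studied
in \cite{DJS}.

\begin{lem}\label{dup}
Let $T$ be a numerical semigroup with maximal ideal $M$ and let
$E_1,\dots,E_{d-1}\subseteq\N$ be relative ideals of $T$. Assume that every
integer $\ge b$ lies in $3M$ and in each $2M+E_j$. Then
$$
S=d\cdot T\ \cup\ \bigcup_{j=1}^{d-1}\big(d\cdot(E_j+b)+j\big)
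$$
is a numerical semigroup and, for $\tau\in T$ and $\eta\in E_j$,
$$
\ord_S(d\tau)=\ord_T(\tau),\qquad
\ord_S(d(\eta+b)+j)=1+\ord_{E_j}(\eta).
$$
Assume moreover that $G(T)$ is Buchsbaum and that, for every $j$,
$$
\M\cdot\HH(G(E_j))=0,\qquad \HH(G(T))\cdot G(E_j)=0 .
$$
Then $G(S)$ is Buchsbaum and $\HH(G(T))\subseteq\HH(G(S))$.
\end{lem}

\pf The sum of two elements of $S\setminus d\cdot T$ is either $d\tau$ with
$\tau\ge b$, or $d(\eta+b)+j$ with $\eta\ge b$. Thus it is a sum of three
nonzero elements of $S$. Hence $S$ is a semigroup, and a maximal
representation has at most one summand outside $d\cdot T$. This gives the
orders. It also shows that $G(S)=G(T)\oplus\bigoplus_jG(E_j)(-1)$, where the
second summand is an ideal of square zero. The least element of
$S\setminus\{0\}$ is in $d\cdot T$, so $\HH(G(S))$ is the direct sum of the
$\HH$ of the summands. The last assertion follows. \fine

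\begin{thm}\label{unbounded}
For every $n\ge4$ there are $n$-generated numerical semigroups such that
$G(\m)$ is Buchsbaum and $\lambda$ is arbitrarily large.
\end{thm}

\pf Let $T$ be as in Proposition \ref{four}, with $c\ge2$; this settles
$n=4$. We keep the notation of that proof. The basis found there shows that
the values of $y^{3c+1}$ and of the $m_i$ are in $\ap(T)$. So the values
$f_1,f_2$ of
$$
\phi_1=y^{3c+1}/x,\qquad \phi_2=m_c/x=y^{4c+2}/x^2
$$
are not in $T$. The products of $\phi_1$ and $\phi_2$ by $x,y,z,w$ are,
respectively,
$$
\begin{array}{llll}
y^{3c+1},& w^{c+1},& x^{e-1}y^{2c+1},& x^{3e-1};\\
m_c,& x^{e-1}z^2w^c,& x^{e-2}y^{3c+2},& x^{3e-2}y^{c+1}.
\end{array}
$$
Thus $f_i+M\subseteq3M$. Also $f_i+f_j\in3M$, because $\phi_i\phi_j$ is a
multiple of $y^{4c+3}/x^4=x^{e-3}z^2w^c$. Therefore $T\cup\{f_1\}$ and
$T\cup\{f_1,f_2\}$ are semigroups in which the elements of $T$ keep their
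order. The new elements are minimal generators, whose initial forms are
killed by $\M$. This settles $n=5,6$.

Now consider three relative ideals of $T$: the ideal $E'$ generated by
$g_1,g_2,g_3$, the ideal $M$, and $M\cup\{f_1\}$. They have $3$, $4$ and $5$
minimal generators. The elements
$$
w^{c+1}/x=m_0/x,\qquad w^{c+1}/y=\phi_1,\qquad w^{c+1}/z=m_c/x^e
$$
are not in $R$. So $jg_4\notin E'$ for $j\le c+1$, and every element of $E'$
has a maximal representation involving $g_1$, $g_2$ or $g_3$. It follows
that $G(E')(-1)$, like $G(M)(-1)$, is isomorphic to an ideal of $G(T)$
contained in $\M$. Furthermore $G(M\cup\{f_1\})\cong G(M)\oplus\K$. Hence
the three ideals satisfy the hypotheses of Lemma \ref{dup}.

If $n\ge7$, write $n-4$ as a sum of terms equal to $3$, $4$ or $5$, and
apply the lemma to the corresponding ideals. The resulting semigroup has
$n$ elements of order $1$, its associated graded ring is Buchsbaum, and
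$\lambda\ge c+1$. \fine

Nor is it enough to assume that the embedding dimension is three. Our
examples are unions of smooth branches with distinct tangents; the tangent
cones of such singularities are a classical subject (see, e.g., \cite{O}).

\begin{prop}\label{curves}
Let $\mathrm{char}\,\K=0$ and $l\ge1$. There is a reduced one-dimensional
complete local $\K$-algebra of embedding dimension $3$ such that $G(\m)$ is
Buchsbaum and $\lambda=l$.
\end{prop}

\pf Let $\Gamma=\{(i,j)\in\N^2\mid\lfloor i/4\rfloor+\lfloor j/4\rfloor<l\}$.
The maximum of $i+j$ on $\Gamma$ is $4l+2$, and it is attained on the set
$\Gamma_0$ of the points $\pi_h=(4h+3,4(l-h)-1)$, $0\le h<l$. Let
$\theta\in\K^\Gamma$ be the characteristic function of $\Gamma_0$, and
regard $i$ and $j$ as functions on $\Gamma$. Put
$$
R=\K[[t,\ it+\theta t^2,\ jt]]\subseteq V=\K^\Gamma[[t]] .
$$
Let $W_d\subseteq\K^\Gamma$ be the space of functions given by polynomials
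in $i,j$ of degree $\le d$. The polynomial $\binom i\alpha\binom j\beta$
vanishes on $\Gamma$ if $(\alpha,\beta)\notin\Gamma$. By triangularity, those
with $(\alpha,\beta)\in\Gamma$ are a basis of $\K^\Gamma$, and the same is
true for $\Gamma\setminus\Gamma_0$. Consequently:
\begin{itemize}
\item $W_{4l+2}=\K^\Gamma$, so that $\m^d=t^dV$ for $d\ge4l+2$, by
Nakayama's Lemma;
\item no nonzero function of $W_{4l+1}$ is supported on $\Gamma_0$;
\item the polynomials of degree $\le 4l$ vanishing on $\Gamma$ are spanned by
the $F_h=\binom i{4h}\binom j{4(l-h)}$, $0\le h\le l$, and the nonzero ones
have degree exactly $4l$.
\end{itemize}
In particular $R$ has embedding dimension $3$. Taking the coefficient of
$t^d$ in degree $d$ gives a surjection $G(\m)\to\oplus_dW_dt^d$ onto a C-M
ring. Its kernel is concentrated in degree $4l$. Hence the kernel is $\HH$,
and $G(\m)$ is Buchsbaum.

Let $F$ be in the span of the $F_h$. Its homogenization, evaluated at the
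generators of $\m$, is $\theta\frac{\partial F}{\partial i}t^{4l+1}$ modulo
$t^{4l+2}V$. This element is in $\m^{4l+1}$ if and only if
$\frac{\partial F}{\partial i}$ vanishes on $\Gamma_0$. So $\lambda$ is the
rank of the matrix $\big(\frac{\partial F_{h'}}{\partial i}(\pi_h)\big)$. An
entry is nonzero exactly when $h'>h$, so the rank is $l$. \fine

\section{The $3$-generated case}

In this section $S=\langle g_1,g_2,g_3\rangle$, and $X,Y,Z\in G(\m)$ are the
initial forms of $t^{g_1},t^{g_2},t^{g_3}$. Let
$$
L=\{\ell\in\mathbb Z^3\mid \ell_1g_1+\ell_2g_2+\ell_3g_3=0\},\qquad
|\ell|=\ell_1+\ell_2+\ell_3 .
$$
A vector $\xi\in\N^3$ is maximal if and only if there is no $\ell\in L$ with
$|\ell|>0$ and $\xi+\ell\in\N^3$.

We call a basis $(u,v)$ of $L$ {\em admissible} if $u_1,u_3,v_2,v_3<0$ and
$|u|,|v|>0$. This means that
\begin{equation}\label{uv}
u=(-A,\ A+p+\delta,\ -p),\qquad v=(B+q+\eps,\ -B,\ -q)
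\end{equation}
for a sextuple $D=(A,B,p,q,\delta,\eps)$ of positive integers; here
$\delta=|u|$ and $\eps=|v|$. The basis is {\em reduced} if, in addition,
$p\ge q$ and $\delta\le\eps$. The cross product of a basis of $L$ is
$\pm(g_1,g_2,g_3)$, so
\begin{equation}\label{gens}
\begin{array}{c}
g_1=(A+p+\delta)q+Bp,\qquad g_2=(B+q+\eps)p+Aq,\\[2pt]
g_3=(A+p+\delta)(B+q+\eps)-AB .
\end{array}
\end{equation}
In particular $g_2-g_1=p\eps-q\delta$.

\begin{lem}\label{exists}
If $G(\m)$ is not C-M, then $L$ has a reduced basis.
\end{lem}

\pf Among the nonzero $w\in L$ with $w_1,w_2\ge0$, choose one with
$c=-w_3>0$ minimal. Then $w$ is primitive and $|w|>0$.

Since $X$ is a zerodivisor, there is a maximal $\xi$ such that
$\xi+(1,0,0)$ is not maximal. We have $\xi_3<c$, for otherwise
$\xi+w\in\N^3$. Take $\ell\in L$ with $|\ell|>0$ and
$\xi+(1,0,0)+\ell\in\N^3$. As $\xi+\ell\notin\N^3$, we have $\ell_1<0$. From
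$g_2|\ell|=(g_2-g_1)\ell_1-(g_3-g_2)\ell_3$ we get $\ell_3<0$. Hence
$\ell_2>0$ and $0<-\ell_3<c$.

Complete $w$ to a basis $(u,w)$ of $L$. Changing the sign of $u$ and adding
a multiple of $w$, we may assume that $0<p=-u_3\le c$ and that
$\ell=\alpha u+\beta w$ with $\alpha\ge1$. The inequalities
$0<\alpha p+\beta c<c$ force $\beta\le0$ and $p<c$. From
$\alpha u=\ell-\beta w$ we obtain $|u|>0$ and $u_2>0$, and then $u_1<0$ by
the minimality of $c$. The vector $v=w-u$ has $v_1>0$ and $0<-v_3<c$, so
$v_2<0$, again by minimality. Finally
$g_1|v|=-(g_2-g_1)v_2-(g_3-g_1)v_3>0$. Thus $(u,v)$ is admissible.

Recall that $p\eps>q\delta$. If $\delta>\eps$, then $p>q$ and $(u-v,v)$ is
admissible. If $p<q$, then $\delta<\eps$ and $(u,v-u)$ is admissible. Both
replacements decrease $p+q$, so we eventually reach a reduced basis. \fine

Let $(u,v)$ be admissible, with sextuple $D$. We define its {\em successor}
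as follows.
\begin{description}
\item[(I)] If $A>B+q+\eps$, it is $(u+v,v)$, with sextuple
$$(A-B-q-\eps,\ B,\ p+q,\ q,\ \delta+\eps,\ \eps).$$
\item[(II)] If $B>A+p+\delta$, it is $(u,u+v)$, with sextuple
$$(A,\ B-A-p-\delta,\ p,\ p+q,\ \delta,\ \delta+\eps).$$
\end{description}
The two cases exclude each other. If neither occurs, the first two
coordinates of $u+v$ are nonnegative, and we say that $D$ is
{\em terminal}. Since $A+B$ decreases at each step, we get a finite chain
$D=D_0,D_1,\dots,D_N$ with $D_N$ terminal. We write
$D_i=(A_i,B_i,p_i,q_i,\delta_i,\eps_i)$, we denote the corresponding basis by
$(u^{(i)},v^{(i)})$, and we put $h_i=\min(p_i,q_i)$ and
$$
\mathcal B_i=\{\xi\in\N^3\mid \xi_1<A_i,\ \ \xi_2<B_i,\ \
\max(p_i,q_i)\le\xi_3<p_i+q_i\}.
$$
This is a box with sides $A_i,B_i,h_i$. Since
$\max(p_{i+1},q_{i+1})=p_i+q_i$, each box lies directly on top of the
previous one.

\begin{thm}\label{structure}
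Let $D=(A,B,p,q,\delta,\eps)$ be the sextuple of a reduced basis of $L$. Then
$\HH=Z^pG(\m)$, and the monomials $X^{\xi_1}Y^{\xi_2}Z^{\xi_3}$ with
$\xi\in\mathcal B_0\cup\dots\cup\mathcal B_N$ are a $\K$-basis of $\HH$. In
particular
$$
\lambda=\sum_{i=0}^NA_iB_ih_i .
$$
Moreover, $G(\m)$ is $k$-Buchsbaum if and only if $k\ge A+B+q-2$.
\end{thm}

\pf Let $\xi_3\ge p$ and assume that $\xi$ is in none of the boxes. If
$\xi_3\ge p_N+q_N$, then $\xi+u^{(N)}+v^{(N)}\in\N^3$. Otherwise
$\max(p_i,q_i)\le\xi_3<p_i+q_i$ for some $i$, and $\xi_1\ge A_i$ or
$\xi_2\ge B_i$; so $\xi+u^{(i)}$ or $\xi+v^{(i)}$ is in $\N^3$. In all cases
$\xi$ is not maximal.

Now let $\xi\in\mathcal B_i$, and let
$\ell=\alpha u^{(i)}+\beta v^{(i)}\ne0$ satisfy $|\ell|\ge0$. Then $\alpha$
and $\beta$ are not both $\le0$. If $\alpha\ge1$ and $\beta\le0$, then
$\ell_1\le-A_i$. If $\beta\ge1$ and $\alpha\le0$, then $\ell_2\le-B_i$. If
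$\alpha,\beta\ge1$, then $\ell_3\le-p_i-q_i$. In all cases
$\xi+\ell\notin\N^3$. So $\xi$ is the only maximal representation of its
value.

This shows that the monomials in the statement are a basis of $Z^pG(\m)$.
Having finite length, this ideal is contained in $\HH$.

For the other inclusion it suffices to show that, if $\xi$ is maximal and
$\xi_3<p$, then $\xi+(1,0,0)$ is maximal. If not, as in Lemma \ref{exists},
there is $\ell=\alpha u+\beta v$ with $\ell_1<0$ and
$$
|\ell|=\alpha\delta+\beta\eps>0,\qquad -\ell_3=\alpha p+\beta q<p .
$$
If $\alpha\le0$, the first inequality gives $\beta\ge1$, and then
$\ell_1>0$. Hence $\alpha\ge1$, and the second inequality gives $\beta<0$.
Since $\delta\le\eps$, the first inequality now yields $\alpha\ge1-\beta$.
Since $p\ge q$, we obtain $\alpha p+\beta q\ge p-\beta(p-q)\ge p$, a
contradiction.

Finally, the largest degree of a monomial of $\mathcal B_i$ is
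$A_i+B_i+p_i+q_i-3$, which decreases with $i$ by (I) and (II). Thus $\HH$ is
generated in degree $p$ and has top degree $A+B+p+q-3$. The last assertion
follows. \fine

The theorem also tells us exactly which semigroups and which modules occur.

\begin{cor}\label{param}
The formulas (\ref{gens}) define a bijection between the sextuples of
positive integers with $p\ge q$, $\delta\le\eps$ and $\gcd(g_1,g_2,g_3)=1$,
and the $3$-generated semigroups such that $G(\m)$ is not C-M.
\end{cor}

\pf Given such a sextuple, the vectors (\ref{uv}) are a basis of $L$,
because their cross product is primitive. Let
$\ell=\alpha u+\beta v\ne0$. If $\ell_1,\ell_2\ge0$, then
$\alpha,\beta\ge1$ and $\ell_3\le-2$; so $g_3\notin\langle g_1,g_2\rangle$. If
$\ell_3=0$, then $\alpha\beta<0$ and $\ell_2\ne\pm1$; so $g_2$ is not a
multiple of $g_1$. Since $g_2-g_1=p\eps-q\delta\ge0$ and
$g_3-g_2=A\eps+(B+q+\eps)\delta$, the integers $g_1<g_2<g_3$ are minimal
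generators. By Theorem \ref{structure}, $G(\m)$ is not C-M.

The map is onto by Lemma \ref{exists}. It is injective because $\HH$
determines $\mathcal B_0$, hence $A,B,p,q$, and then $u,v\in L$ determine
$\delta$ and $\eps$. \fine

Next we read $\HH$ on the Apery set, thus removing the Buchsbaum hypothesis
from \cite[Theorem 4.1]{DMS}. Put $C_N=A_N+p_N+\delta_N$, so that
$C_N\ge B_N$, and
$$
\Delta=\big([0,C_N-1]\times[0,q_N-1]\big)\cup
\big([0,B_N-1]\times[0,p_N+q_N-1]\big).
$$

\begin{cor}\label{apery}
If $G(\m)$ is not C-M, then $(\beta,\gamma)\mapsto\beta g_2+\gamma g_3$ is a
bijection from $\Delta$ to $\ap(S)$. The element
$\omega_i=\beta g_2+\gamma g_3$ satisfies $a_i>b_i$ if and only if
$\gamma\ge p$.
\end{cor}

\pf By (\ref{uv}), $C_Ng_2$ and $B_Ng_2+q_Ng_3$ lie in $g_1+S$, and
$(0,0,p_N+q_N)$ is not maximal. Hence a maximal representation of an element
of $\ap(S)$ has the form $(0,\beta,\gamma)$ with $(\beta,\gamma)\in\Delta$. By
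(\ref{gens}), $|\Delta|=C_Nq_N+B_Np_N=g_1$. So the map is a bijection, and all
these representations are maximal. Now apply (\ref{ab}) and Theorem
\ref{structure}. \fine

\begin{ex}
For $S=\langle7,8,17\rangle$ the reduced basis is $u=(-1,3,-1)$,
$v=(7,-4,-1)$. Here $D_0=(1,4,1,1,1,2)$, and $D_1=(1,1,1,2,1,3)$ is terminal.
So $\HH$ has basis $Z,YZ,Y^2Z,Y^3Z,Z^2$, and $G(\m)$ is $4$-Buchsbaum but not
$3$-Buchsbaum. The values $17,25,33,41,34$ agree with those obtained in
\cite{CJZ} from the Apery table.
\end{ex}

It remains to estimate the volume of the boxes. Rules (I) and (II) make
sense for any sextuple $D$ of positive integers, and they are exchanged by
the involution $(A,p,\delta)\leftrightarrow(B,q,\eps)$. We set
$$
h=\min(p,q),\qquad \sigma(D)=A+B+h,\qquad V(D)=\sum_{i=0}^NA_iB_ih_i ,
$$
and these numbers are invariant under the involution. Let
$$
P(\sigma)=\fl{\frac\sigma3}\fl{\frac{\sigma+1}3}\fl{\frac{\sigma+2}3}.
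$$
For $\sigma\ge3$ this is the largest product of three positive integers with
sum $\sigma$, and it is attained only when they differ by at most $1$.
Considering $\sigma$ modulo $3$, we see that
$\sigma^3-3\sigma-2\le27P(\sigma)\le\sigma^3$.

\begin{lem}\label{volume}
We have $V(D)\le P(\sigma(D))$, and the inequality is strict if $D$ is not
terminal.
\end{lem}

\pf We use induction on $N$, the case $N=0$ being clear. Let $N\ge1$; we may
assume that the first step is of type (I). Put $m=B+h$ and
$\sigma=\sigma(D)=A+m$. Then $A\ge m+2\ge4$ and $\sigma(D_1)=A-\eps\le A-1$.
By induction,
$$
27V(D)=27ABh+27V(D_1)\le\tfrac{27}4Am^2+(A-1)^3 .
$$
The difference between $\sigma^3-3\sigma-2$ and the right side is
$$
\tfrac m4\big((A-m)(12A-3m)+m^2\big)+\big(3A^2-3A-1-3\sigma\big).
$$
The first summand is positive. The second is at least $3A^2-9A+5>0$, because
$\sigma\le2A-2$. \fine

We can now prove the main result of the paper.

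\begin{thm}\label{main}
Let $S$ be a $3$-generated numerical semigroup and let $k\ge1$. If $G(\m)$ is
$k$-Buchsbaum, then
$$
\lambda\le\fl{\frac{k+2}3}\fl{\frac{k+3}3}\fl{\frac{k+4}3}.
$$
Equality holds if and only if $\HH$ is isomorphic, up to a shift, to
$\K[X,Y,Z]/(X^A,Y^B,Z^q)$, where $A+B+q=k+2$ and $A,B,q$ differ by at most
$1$. For every $k$ and every such $A,B,q$, this happens for
\begin{equation}\label{extremal}
S=\big\langle e,\ e+1,\ (A+q+2)(B+q+1)-AB\big\rangle ,
\end{equation}
where $e=(A+q+2)q+B(q+1)$.
\end{thm}

\pf We may assume that $G(\m)$ is not C-M. Let $D$ be the sextuple of the
reduced basis. By Theorem \ref{structure}, $\lambda=V(D)$ and
$\sigma(D)\le k+2$. By Lemma \ref{volume},
$\lambda\le P(\sigma(D))\le P(k+2)$. Since $P$ is strictly increasing for
$\sigma\ge3$, equality holds exactly when $\sigma(D)=k+2$, $D$ is terminal and
$A,B,q$ differ by at most $1$. For terminal $D$, the module $\HH$ is the one in
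the statement, by Theorem \ref{structure}.

The sextuple $(A,B,q+1,q,1,1)$ gives $g_2-g_1=1$. So, by Corollary
\ref{param}, it belongs to the reduced basis of the semigroup
(\ref{extremal}), for all positive $A,B,q$. It is terminal if $A\le B+q+1$ and
$B\le A+q+2$, and in particular if $A$ and $B$ differ by at most $1$. \fine

\begin{ex}
The semigroups $\langle6,7,11\rangle$, $\langle9,10,16\rangle$ and
$\langle18,19,26\rangle$ attain the bound for $k=1,3,4$, with $\lambda=1,4,8$.
The case $k=1$ of Theorem \ref{main} is \cite[Proposition 4.3]{DMS}, and the
case $k=2$ is the theorem of Shen \cite{SH}.
\end{ex}

\section{The symmetric case}

We keep the notation of Section 4. We say that a sextuple $D$ is
{\em symmetric} if its terminal sextuple satisfies $A_N=B_N+q_N+\eps_N$ or
$B_N=A_N+p_N+\delta_N$. In this case, for every $i\le N$,
\begin{equation}\label{star}
A_i\ge B_i+q_i+\eps_i\qquad\text{or}\qquad B_i\ge A_i+p_i+\delta_i .
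\end{equation}

\begin{lem}\label{symcrit}
Let $S$ be $3$-generated, with $G(\m)$ not C-M. Then $S$ is symmetric if and
only if the sextuple of its reduced basis is symmetric.
\end{lem}

\pf Let $w=u^{(N)}+v^{(N)}$, so that $(p_N+q_N)g_3=w_1g_1+w_2g_2$ and
$w_2=C_N-B_N$. The sextuple is symmetric if and only if $w_1w_2=0$. By
Corollary \ref{apery}, each element of $\ap(S)$ is $\le_S$ one of
$$
\omega=(C_N-1)g_2+(q_N-1)g_3,\qquad
\omega'=(B_N-1)g_2+(p_N+q_N-1)g_3 .
$$
If $w_2=0$, then $\omega\le_S\omega'$. If $w_1=0$, then
$\omega'+g_3=(C_N-1)g_2$, so $\omega'\le_S\omega$. In both cases $S$ is
symmetric.

Let $w_1,w_2>0$. Then $\omega\ne\omega'$, and $C_Ng_2$, $B_Ng_2+q_Ng_3$ and
$(p_N+q_N)g_3$ lie in $g_1+S$. Hence adding $g_2$ or $g_3$ to $\omega$ or to
$\omega'$ takes us out of $\ap(S)$. Both elements are maximal, and $S$ is not
symmetric. \fine

For $\sigma\ge3$ put $\nu=\lfloor\frac{\sigma-1}2\rfloor$ and
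$$
Q(\sigma)=\fl{\frac{\nu^2}4}(\sigma-\nu)
=\fl{\frac{\sigma-1}4}\fl{\frac{\sigma+1}4}\fl{\frac{\sigma+2}2}.
$$
The function $Q$ is nondecreasing. From
$\nu^2-1\le4\lfloor\nu^2/4\rfloor\le\nu^2$, considering the parity of
$\sigma$, we get
\begin{equation}\label{Q}
\sigma(\sigma-4)(\sigma+2)\le32Q(\sigma)\le(\sigma-1)^2(\sigma+1).
\end{equation}

\begin{lem}\label{volumesym}
If $D$ is symmetric, then $V(D)\le Q(\sigma(D))$.
\end{lem}

\pf We use induction on $N$. By (\ref{star}) we may assume that
$A\ge B+q+\eps$. Put $m=B+h$ and $\sigma=\sigma(D)=A+m$; then $m\le\nu$.

If $N=0$, then $V(D)\le\lfloor m^2/4\rfloor(\sigma-m)$. This is $Q(\sigma)$
for $m=\nu$. For $m<\nu$ it is at most
$$
\tfrac14(\nu-1)^2(\sigma-\nu+1)\le\tfrac14(\nu^2-1)(\sigma-\nu)\le Q(\sigma).
$$

Let $N\ge1$. The first step is of type (I), so $A=A_1+B+q+\eps$ and $h_1=q$.
By (\ref{Q}), it is enough to prove that
$32V(D)\le\sigma(\sigma-4)(\sigma+2)$. We distinguish the two possibilities
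in (\ref{star}) for $i=1$.

Assume first that $A_1\ge B+q+\eps$. Then $A\ge2m+2\ge6$. Since
$\sigma(D_1)\le A-1$, induction and (\ref{Q}) give
$32V(D)\le8Am^2+A(A-2)^2$. The difference between
$\sigma(\sigma-4)(\sigma+2)$ and this bound is
$$
m\big(A(3A-5m-4)-8\big)+2A(A-6)+m^2(m-2).
$$
It is positive, because $3A-5m-4\ge m+2\ge4$.

Assume now that $B\ge A_1+p+q+\delta+\eps$. Put $W=A_1+h+q$ and $C=B+\eps$.
Then
$$
\sigma=B+C+W,\qquad W\ge3,\qquad B\ge W+2,\qquad C\ge B+1 .
$$
The first two boxes have total volume $B(Ah+A_1q)$. As $h\le q$,
$$
\aligned
4(Ah+A_1q)&=4Ch+4hq+4A_1(h+q)\le(h+q)(2C+h+q+4A_1)\\
&=W(2C+W)-A_1(2C-2W+3A_1)\le W(2C+W).
\endaligned
$$
If $N\ge2$, the second step is of type (II), so $\sigma(D_2)<B$ and, by
induction, $32V(D_2)\le B^3$. It therefore suffices to show that
$$
\Phi=\sigma(\sigma-4)(\sigma+2)-8BW(2C+W)-B^3
$$
is positive. Since $16BW\le2(2B+W)^2\le2\sigma^2$, we have
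$$
\partial\Phi/\partial C=3\sigma^2-4\sigma-8-16BW\ge\sigma^2-4\sigma-8>0 .
$$
So we may take $C=B+1$. Then, with $y=2B+W\ge13$,
$$
\Phi=B\big(B^2+4B(B-W)+2(B^2-W^2)-16W\big)+W^3+(y^2-9y-9).
$$
This is positive, since both $4B(B-W)$ and $2(B^2-W^2)$ are at least $8W$.
\fine

\begin{thm}\label{sym}
Let $S$ be a $3$-generated symmetric numerical semigroup and let $k\ge1$. If
$G(\m)$ is $k$-Buchsbaum, then
$$
\lambda\le\fl{\frac{k+1}4}\fl{\frac{k+3}4}\fl{\frac{k+4}2},
$$
and this bound is attained for every $k$.
\end{thm}

\pf The right side is $Q(k+2)$. So the inequality follows from Theorem
\ref{structure} and Lemmas \ref{symcrit} and \ref{volumesym}.

For $k\le2$ the bound is $0$, and any symmetric $S$ with $G(\m)$ C-M, such as
$\langle4,5,6\rangle$, attains it. For $k\ge3$ let $\alpha,\beta,\gamma$ be
the three factors of the bound, in the order written. Their sum is $k+2$,
and $\gamma-\alpha-\beta$ is $1$ or $2$. Take $(A,B,q)=(\gamma,\alpha,\beta)$
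in the first case, and $(A,B,q)=(\alpha,\gamma,\beta)$ in the second. Then
$(A,B,q+1,q,1,1)$ is terminal and symmetric. Hence the semigroup
(\ref{extremal}) is symmetric, $G(\m)$ is $k$-Buchsbaum and
$\lambda=\alpha\beta\gamma$. \fine

\begin{rem}
For $k=1$ and $k=2$ we recover \cite[Corollary 4.5]{DMS} and the
corresponding result of \cite{SH}. For $k=3$ the bound is attained by
$\langle8,9,15\rangle$, where $\HH$ has basis $Z^2,XZ^2,X^2Z^2$.
\end{rem}

We conclude with \cite[Question 5.7]{DMS}, which asks whether $s_J(\m)=r$
whenever $S$ is symmetric and $G(\m)$ is Buchsbaum.

\begin{prop}\label{question}
There is a symmetric numerical semigroup such that $G(\m)$ is Buchsbaum,
$s_J(\m)=4$ and $r=5$.
\end{prop}

\pf Let $F=\{0,1\}\cup[6,11]$ and
$$
T=\{0\}\cup(28+F)\cup(56+2F)\cup[84,\infty).
$$
We have $2F=[0,2]\cup[6,22]$, $3F=[0,3]\cup[6,33]$, $4F=[0,4]\cup[6,44]$, and
$hF\supseteq[0,27]$ for $h\ge5$. It follows that
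$\ord_T(\tau)=\lfloor\tau/28\rfloor$ for all $\tau\in T$, with the exceptions
$$
\ord_T(88)=\ord_T(89)=1,\qquad \ord_T(117)=3 .
$$
Adding $28$ to a non-exceptional element gives a non-exceptional one, since
$60,61\notin T$. Adding a nonzero element of $T$ to an exceptional one raises
its order by at least $2$. Hence $\HH(G(T))$ is spanned by
$\overline{t^{88}},\overline{t^{89}},\overline{t^{117}}$, and $G(T)$ is
Buchsbaum.

Consider the canonical ideal $\Omega=\{83-s\mid s\in\mathbb Z\setminus T\}$ of
$T$, and put $\Omega_h=(\Omega-28h)\cap[0,27]$. Then
$$
\Omega_0=[0,4]\cup[22,24],\qquad \Omega_1=[0,15]\cup[22,25],\qquad
\Omega_2=[0,26],
$$
and $\Omega_h=[0,27]$ for $h\ge3$. Thus $\Omega_{h+1}\subseteq\Omega_h+F$ for
all $h\ge0$, and $\ord_\Omega(\eta)=\lfloor\eta/28\rfloor$ for all
$\eta\in\Omega$. So $\HH(G(\Omega))=0$, and consequently
$\HH(G(T))\cdot G(\Omega)=0$.

We apply Lemma \ref{dup} with $d=2$, $E_1=\Omega$ and $b=90$. It shows that
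$$
S=2\cdot T\cup(2\cdot\Omega+181)
$$
is a numerical semigroup with $g_1=56$ and that $G(S)$ is Buchsbaum. By the
definition of $\Omega$, $2\tau\in S$ if and only if $347-2\tau\notin S$, for
every $\tau\in\mathbb Z$. Hence $S$ is symmetric.

The elements of $\ap(S)$ have the form $2\tau$ or $2\eta+181$, with
$\tau,\eta\le111$. So they have order at most $4$, and
$403=2\cdot111+181\in\ap(S)$ has order $4$. Thus $s_J(\m)=4$.

On the other hand, $290=2\cdot145$ has order $5$, while $290-56=2\cdot117$ has
order $3$. Therefore $5M\ne56+4M$. The formulas for the orders also give
$6M=56+5M$, so $r=5$. \fine

\end{document}
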